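\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\def\div{\mathop{\rm div}}
\def\eps{\varepsilon}
\def\dt{\partial_t}
\def\RR{\mathbb{R}}
\def\ii{\mathrm{i}}
\def\PP{\mathcal{P}}
\def\NN{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\begin{document}
\title[Nonlinear coefficients from one measurement]{Stable recovery of nonlinear diffusion and storage coefficients from one measurement in the presence of lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one Dirichlet datum and the flux it generates on an arbitrarily small part of a Lipschitz boundary determine the diffusion matrix $a(x,t,u)$ and the storage matrix $\partial_u d(x,t,u)$ of a quasi-linear parabolic system. Both are recovered on the observed part of the boundary, for all times and all states in a prescribed range, by an explicit formula and with H\"older stability. The datum is fixed in advance, and the lower order terms and the initial state are unknown. The result holds in every dimension $n\ge2$ and for every weak solution of finite energy. For a scalar coefficient $a(t,u)$, in the setting of Egger, Pietschmann, and Schlottbom, one stationary $C^1$ datum suffices and yields a Lipschitz estimate.
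\end{abstract}

\maketitle

\section{Introduction}
Consider the quasi-linear system
\begin{align}\label{eq:par}
\dt d(x,t,u)-\div\big(a(x,t,u)\nabla u+b\big)+c=0\qquad\text{in }\Omega_T=\Omega\times(0,T)
\end{align}
for a function $u$ with $m\ge1$ components on a bounded Lipschitz domain $\Omega\subset\RR^n$, $n\ge2$. We want to identify the $m\times m$ diffusion matrix $a$ and the storage matrix $\rho=\partial_ud$, which in thermal problems is the heat capacity. The terms $b$ and $c$ are unknown as well and may depend on $x$, $t$, $u$, and $\nabla u$. On a part $\Gamma$ of the boundary we prescribe
\begin{align}\label{eq:bc}
u=g\qquad\text{on }\Gamma\times(0,T),
\end{align}
where $g$ takes values in a given set $K\subset\RR^m$ of states, and we record the flux
\begin{align}\label{eq:flux}
j=(a(x,t,u)\nabla u+b)\,\nu\qquad\text{on }\Gamma\times(0,T),
\end{align}
with $\nu$ the outer unit normal. Our main result is that there is \emph{one} datum $g$, independent of all unknowns, such that for any two systems of this form
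\begin{align}\label{eq:result}
j_1=j_2\quad\Longrightarrow\quad a_1=a_2\ \text{ and }\ \rho_1=\rho_2\quad\text{on }\Gamma\times(0,T)\times K.
\end{align}
In particular, coefficients that do not depend on $x$ are determined on all of $(0,T)\times K$. The implication comes with a reconstruction formula and a stability estimate.

The starting point of this work is the theorem of Egger, Pietschmann, and Schlottbom \cite{EPS17}. They proved that the fluxes of an infinite family of Dirichlet data determine a scalar coefficient $a(t,u)$ when $n\in\{2,3\}$, $\Gamma$ is flat, and $a,b,c,d\in W^{1,\infty}$, without knowledge of $b,c,d$ or of the initial state. Feizmohammadi, Kian, and Uhlmann \cite{FKU} later recovered $a(t,u)$ together with a nonlinear convection term in all dimensions. For elliptic equations, Kian \cite{Kian23} and Choulli \cite{Choulli} obtained Lipschitz stability for $a(u)$, and \cite{Kian24} treats gradient dependent coefficients. Elliptic systems with additional interior data are studied in \cite{AGS}. The strongest parabolic result we know is due to Choy and Kian \cite{ChoyKian}. It concerns scalar equations without lower order terms, with coefficients of class $C^3$ in $u$, on $C^{2+\alpha}$ domains. It gives Lipschitz stability for $a(t,u)$ and, if $n\ge3$, conditional H\"older stability for $\rho(t,u)$. All of these results use infinitely many Dirichlet data. Those in \cite{FKU,Kian23,Choulli,ChoyKian} also linearize the solution map, and so they need a regular, well-posed forward problem.

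Results for a single experiment are known under other restrictions. A scalar law $a(u)$ can be identified from one experiment if there are no unknown lower order terms \cite{Cannon,EPS15}, and Muzylev \cite{Muzylev} determined $a(u)$ and $\rho(u)$ from temperatures at points of the body. Alberti, Sanna, and Santacesaria \cite{ASS} recently showed, for several linear and semilinear problems, that one random input suffices if the unknown lies in a finite-dimensional class. We need no such prior. To our knowledge, determination from one experiment in the presence of unknown lower order terms is new already for a scalar coefficient $a(u)$.

The proof is based on the following idea. On a tiny ball in $\Gamma\times(0,T)$ we make the datum close to a constant state $\lambda$ plus a small wave of very high frequency. We then test the equation with a matching wave that decays exponentially into the domain. In the resulting thin layer, finite energy alone forces $u$ to be close to $\lambda$ in the mean. The coefficients can therefore be frozen without any regularity theory. Waves in space reveal $a$, and waves in time reveal $(\ii\rho a^{-1})^{1/2}a$. Since points have zero capacity, infinitely many such probes, with dense positions and states, can be written on top of each other at finite total energy.

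Several ingredients come from earlier work. Boundary determination with concentrated oscillations goes back to Kohn and Vogelius \cite{KV} and to Sylvester and Uhlmann \cite{SU}. We use it in a form close to that of Brown \cite{Brown}, who worked at Lebesgue points of a Lipschitz boundary. The separation of principal and lower order terms by their scaling against an explicit test function is taken from \cite{EPS17}. Inputs that encode infinitely many experiments have been designed for linear equations in \cite{CY,HLO,KLLY}. There the experiments are disentangled with the help of linearity, which is not available here.

Section~\ref{sec:ass} contains the assumptions and the main theorem. The estimate for one probe is derived in Section~\ref{sec:aux}, and the theorem is proved in Section~\ref{sec:proof}. In Section~\ref{sec:further} we give a differentiable datum for the setting of \cite{EPS17}, show in which respects the theorem is sharp, and treat elliptic systems. Section~\ref{sec:appl} establishes existence of solutions for our datum and applies the results to heat transfer and cross-diffusion.

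\section{Assumptions and main result}\label{sec:ass}

We begin with the geometry. Write $x=(x',x_n)$.

\begin{assumption}\label{ass:geo}
$\Omega\subset\RR^n$, $n\ge2$, is a bounded Lipschitz domain. There are an open ball $D\subset\RR^{n-1}$, a Lipschitz function $\gamma$, and $h>0$ such that, in the coordinates $y=(x',x_n-\gamma(x'))$, the cylinder $D\times(-h,h)$ meets $\Omega$ exactly in $\{y_n>0\}$. We set $\Gamma=\{y'\in D,\ y_n=0\}$. The set $K\subset\RR^m$ is compact and convex with nonempty interior.
\end{assumption}

After a rotation, every nonempty open subset of $\partial\Omega$ contains such a set $\Gamma$. We identify $\Gamma\times(0,T)$ with $\Sigma=D\times(0,T)\subset\RR^n$ and write $z=(y',t)$ for its points. The coefficients will be recovered on
\[
\PP=\overline\Sigma\times K .
\]
For the diffusion matrix we only need H\"older continuity, and linear growth in $u$ is allowed. Fix $\beta\in(0,1]$ and $C_A\ge1$, and put $\omega(s)=s^\beta+s$.

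\begin{assumption}\label{ass:a}
The function $a:\overline\Omega\times[0,T]\times\RR^m\to\RR^{m\times m}$ satisfies $|a(X)-a(X')|\le C_A\,\omega(|X-X'|)$ for all arguments $X,X'$, and $|a|\le C_A$ on $\PP$.
\end{assumption}

The next assumption is used only for the recovery of $\rho$. For $m=1$, its last condition says that $\rho/a$ is positive.

\begin{assumption}\label{ass:d}
The function $d$ is continuous and differentiable in $u$, and $\rho=\partial_ud$ satisfies the bounds of Assumption~\ref{ass:a}. For $x\in\Omega$ and $\lambda\in K$, the function $d(x,\cdot,\lambda)$ is Lipschitz with constant $C_A$. On $\PP$ the matrix $a$ is invertible with $|a^{-1}|\le C_A$, and all eigenvalues of $\rho a^{-1}$ have real part at least $1/C_A$.
\end{assumption}

The lower order terms enter only through their values along the solution, which we denote by the same letters.

\begin{assumption}\label{ass:u}
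The function $u\in L^2(0,T;H^1(\Omega))^m$ solves \eqref{eq:par} in the sense of distributions and has the trace \eqref{eq:bc}. For some $p\in(2,\infty)$,
\[
\|u\|_{L^2(0,T;H^1(\Omega))}+\|b\|_{L^p(\Omega_T)}+\|c\|_{L^1(\Omega_T)}+\|d\|_{L^1(\Omega_T)}\le C_U .
\]
\end{assumption}

Thus $c$ may grow quadratically in $\nabla u$. The solution need not be unique or bounded, and nothing is assumed at $t=0$ or on $\partial\Omega\setminus\Gamma$.

A \emph{test function} is a complex Lipschitz function $\varphi$ with compact support in $\{y'\in D,\ 0\le y_n<h\}\times(0,T)$. The flux is defined by
\begin{align}\label{eq:conormal}
\langle j,\varphi\rangle=\int_{\Omega_T}\Big(\sum_{l=1}^n\partial_{x_l}\varphi\,(a\,\partial_{x_l}u+b_l)+\varphi\,c-\dt\varphi\,d\Big)\,dx\,dt\in\mathbb C^m ,
\end{align}
where $b_l$ is the $l$-th column of $b$. A test function with zero trace is the limit of functions in $C_c^\infty(\Omega_T)$ whose derivatives converge boundedly almost everywhere. Hence $\langle j,\varphi\rangle$ depends only on the trace of $\varphi$ on $\Sigma$, and we use the same notation for that trace. We may also insert a matrix-valued test function $\Phi$ into \eqref{eq:conormal}, acting from the left. If its trace is $\varphi I$, the result is $\langle j,\varphi\rangle$.

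We measure data and fluxes with the parabolic energy space $Y=L^2(\RR;H^1(\Omega))\cap H^{1/2}(\RR;L^2(\Omega))$. With $\widehat U$ denoting the Fourier transform in time,
\begin{align}\label{eq:Y}
\|U\|_Y^2:=\|U\|_2^2+\|\nabla U\|_2^2+\int_\RR|\xi|\,\|\widehat U(\xi)\|_{L^2(\Omega)}^2\,d\xi\le\|U\|_2^2+\|\nabla U\|_2^2+\|U\|_2\|\dt U\|_2 .
\end{align}
We let $\|j\|_*$ be the supremum of $|\langle j,\varphi\rangle|$ over all test functions with $\|\varphi\|_Y\le1$. This is the local $H^{-1/2,-1/4}$ norm of the flux.

\begin{theorem}\label{thm:1}
Let Assumption~\ref{ass:geo} hold and let $\lambda_0\in K$. There is a datum $g:\partial\Omega\times(0,T)\to K$, which equals $\lambda_0$ outside $\Gamma\times(0,T)$ and for which $g-\lambda_0$ is the trace of a function in $Y^m$, with the following property. Let $a_i,b_i,c_i,d_i,u_i$, $i=1,2$, satisfy Assumptions~\ref{ass:a} and~\ref{ass:u} with this $g$, and let $j_i$ be the fluxes. Then
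\begin{align}\label{eq:staba}
\max_{\PP}|a_1-a_2|\le C\,\|j_1-j_2\|_*^{\kappa},\qquad\kappa=\frac{\beta}{\beta+2(n+m)} .
\end{align}
If both systems also satisfy Assumption~\ref{ass:d}, then
\begin{align}\label{eq:stabrho}
\max_{\PP}|\rho_1-\rho_2|\le C\,\|j_1-j_2\|_*^{\kappa}.
\end{align}
In particular, \eqref{eq:result} holds. The coefficients are obtained from the flux by the limits \eqref{eq:recon}. The datum depends only on $\Omega,\Gamma,T,K,\lambda_0$, and $C$ depends only on these and on $\beta,p,C_A,C_U$.
\end{theorem}

The datum $g$ has finite energy but is discontinuous. Section~\ref{sec:sharp} shows that some roughness is unavoidable. In the scalar setting of \cite{EPS17}, Theorem~\ref{thm:2} provides a single datum from the class used there.

\section{Auxiliary results}\label{sec:aux}

From now on we work in the coordinates $y$ and write $\partial_k=\partial_{y_k}$. The matrix $J=\partial y/\partial x$ depends only on $\nabla\gamma(y')$ and has determinant one. With $M=JJ^\top$ and $\tilde b_k=\sum_lJ_{kl}b_l$, formula \eqref{eq:conormal} becomes
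\begin{align}\label{eq:flat}
\langle j,\Phi\rangle=\int\Big(\sum_{k,l}M_{kl}\,\partial_k\Phi\,a\,\partial_lu+\sum_k\partial_k\Phi\,\tilde b_k+\Phi\,c-\dt\Phi\,d\Big)\,dy\,dt .
\end{align}
Fix a real function $\Psi\in C_c^\infty(B_1(0))$ on $\RR^n$ with $\int\Psi^2=1$. Fix also a smooth function $\zeta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[\frac34,\infty)$.

A \emph{probe} consists of a point, a type, and a radius:
\begin{itemize}
\item a point $X_*=(z_*,\lambda_*)\in\Sigma\times K$, $z_*=(y_*',t_*)$, where $y_*'$ is a Lebesgue point of $\nabla\gamma$;
\item a type $\tau\in\{0,1\}$;
\item a radius $0<r<\min(1,h/2)$ with $\overline{B_{2r}(z_*)}\subset\Sigma$.
\end{itemize}
To a probe we associate the ball $Q=B_r(z_*)$, the frequency $N=r^{-n-4}$, and the functions
\[
\vartheta=\begin{cases}Ny_1,&\tau=0,\\ N^2t,&\tau=1,\end{cases}\qquad\psi(z)=r^{-n/2}\Psi\Big(\frac{z-z_*}r\Big),\qquad\varphi=\psi e^{-\ii\vartheta}.
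\]
The deviation of the boundary from a plane is measured by
\[
\eta^2=r^{-n}\int_Q|\nabla\gamma(y')-\nabla\gamma(y_*')|^2\,dz ,
\]
which tends to zero with $r$. We write $a_*=a(X_*)$, $\rho_*=\rho(X_*)$, $M^*=M(y_*')$, and set
\[
\sigma=\begin{cases}\big(M^*_{11}M^*_{nn}-(M^*_{1n})^2\big)^{1/2},&\tau=0,\\ (M^*_{nn})^{1/2},&\tau=1,\end{cases}
\qquad S_0=a,\qquad S_1=(\ii\rho a^{-1})^{1/2}a ,
\]
where the principal square root is used. The number $\sigma$ is known, and it is bounded above and below by positive constants. On $\PP$ we have
\begin{align}\label{eq:rho}
\rho=-\ii\,S_1S_0^{-1}S_1 .
\end{align}
Throughout this section, Assumptions~\ref{ass:geo}, \ref{ass:a}, and~\ref{ass:u} are in force, and so is Assumption~\ref{ass:d} if $\tau=1$. Terms with a factor $\tau$ are omitted if $\tau=0$. Constants depend only on the quantities listed in Theorem~\ref{thm:1}, and never on the probe.

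The first lemma provides decaying solutions of the adjoint system with frozen coefficients.

\begin{lemma}\label{lem:profile}
There are $\kappa_0>0$ and a matrix $\mu\in\mathbb C^{m\times m}$ with $|\mu|\le C$ and $|e^{-s\mu}|\le Ce^{-\kappa_0s}$ for $s\ge0$, such that $W=e^{-\ii\vartheta}e^{-Ny_n\mu}$ satisfies
\[
\sum_{k,l}M^*_{kl}\,\partial_k\partial_lW\,a_*+\tau\,\dt W\rho_*=0,\qquad
-\sum_kM^*_{kn}\,\partial_kW\,a_*\Big|_{y_n=0}=N\sigma e^{-\ii\vartheta}S_\tau(X_*).
\]
Moreover, $|S_\tau(X_*)|\le C$.
\end{lemma}
\begin{proof}
For $\tau=0$, take the scalar $\mu=(\sigma-\ii M^*_{1n})/M^*_{nn}$. It satisfies
\[
M^*_{nn}\mu^2+2\ii M^*_{1n}\mu-M^*_{11}=0,\qquad M^*_{nn}\mu+\ii M^*_{1n}=\sigma ,
\]
and these relations give the two identities. Its real part is bounded below by a positive constant.

For $\tau=1$, take $\mu=\sigma^{-1}(\ii\rho_*a_*^{-1})^{1/2}$. Then $M^*_{nn}\mu^2a_*=\ii\rho_*$ and $M^*_{nn}\mu a_*=\sigma S_1(X_*)$, as required. By Assumption~\ref{ass:d}, $\ii\rho_*a_*^{-1}$ lies in a fixed compact set of matrices with spectrum in the open upper half plane. The principal square root is continuous on this set. So $\mu$ lies in a fixed compact set of matrices with spectrum in the open right half plane, and the Cauchy integral formula gives the uniform exponential bound.
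\end{proof}

Next we show that $v=u-\lambda_*$ is small in the layer where $W$ lives. Let $Z=Q\times\{0<y_n<r\}$, $w=e^{-\kappa_0Ny_n}$, and $\|f\|_w^2=\int_Z|f|^2w$.

\begin{lemma}\label{lem:layer}
If $\|g-\lambda_*\|_{L^2(Q)}\le2N^{-1/2}$, then
\[
\|1\|_w\le Cr^{n/2}N^{-1/2},\qquad\|v\|_w\le CN^{-1},\qquad\|\omega(r+|v|)\|_w\le Cr^\beta\,r^{n/2}N^{-1/2}.
\]
\end{lemma}
\begin{proof}
The first bound follows by integration. For almost every $z\in Q$ and $0<y_n<r$,
\[
|v(z,y_n)|^2\le2|g(z)-\lambda_*|^2+2y_n\int_0^r|\partial_nu(z,s)|^2\,ds .
\]
Multiplying by $w$ and integrating, we get
\[
\|v\|_w^2\le CN^{-1}\|g-\lambda_*\|_{L^2(Q)}^2+CN^{-2}\|\nabla u\|_2^2\le CN^{-2}.
\]
By the choice of $N$ we have $N^{-1}=r^2\,r^{n/2}N^{-1/2}$. H\"older's inequality then gives
\[
\||v|^\beta\|_w\le\|v\|_w^\beta\|1\|_w^{1-\beta}\le Cr^{2\beta}\,r^{n/2}N^{-1/2}.
\]
Since $\omega(r+|v|)\le2r^\beta+|v|^\beta+|v|$, the last bound follows.
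\end{proof}

The following estimate is the core of the argument. It requires only an $L^2$ bound on the datum, so it is unaffected by later changes of $g$ on sets of very small measure.

\begin{lemma}\label{lem:key}
Let $\alpha=\min(\beta,1-2/p)$. If $\|g-\lambda_*\|_{L^2(Q)}\le2N^{-1/2}$, then
\[
\Big|\langle j,\varphi\rangle-N\sigma S_\tau(X_*)\int_Q\varphi\,(g-\lambda_*)\,dz\Big|\le CN^{1/2}(r^\alpha+\eta).
\]
\end{lemma}
\begin{proof}
The test function $\Phi=\psi(z)\zeta(y_n/r)W$ has trace $\varphi I$. Put
\[
E=\sum_{k,l}M^*_{kl}\,\partial_k\partial_l\Phi\,a_*+\tau\,\dt\Phi\,\rho_* .
\]
By Lemma~\ref{lem:profile}, every term that remains in $E$ contains a derivative of the cutoff $\psi\zeta$. Since $r^{-1}\le N$, we have on $Z$
\begin{gather*}
|\Phi|\le Cr^{-n/2}w,\qquad|\nabla\Phi|\le CNr^{-n/2}w,\\
|\dt\Phi|\le C(\tau N^2+r^{-1})r^{-n/2}w,\qquad|E|\le CNr^{-1-n/2}w .
\end{gather*}
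We use \eqref{eq:flat} to write $\langle j,\varphi\rangle=I_0+I_1+I_2+I_3$, where
\begin{align*}
I_0&=\int_Z\Big(\sum_{k,l}M^*_{kl}\,\partial_k\Phi\,a_*\partial_lv-\tau\,\dt\Phi\,\rho_*v\Big),&
I_1&=\int_Z\sum_{k,l}\partial_k\Phi\,(M_{kl}a-M^*_{kl}a_*)\,\partial_lu,\\
I_2&=\int_Z\Big(\sum_k\partial_k\Phi\,\tilde b_k+\Phi\,c\Big),&
I_3&=-\int_Z\dt\Phi\,(d-\tau\rho_*v).
\end{align*}
Since $N^{1/2}r^\alpha\ge1$, errors that are bounded by a constant are admissible.

\emph{The principal term.} Integration by parts in $y$ and Lemma~\ref{lem:profile} give
\[
I_0=N\sigma S_\tau(X_*)\int_Q\varphi\,(g-\lambda_*)-\sum_{k<n}M^*_{kn}\int_Q\partial_k\psi\,e^{-\ii\vartheta}a_*(g-\lambda_*)-\int_ZEv .
\]
The second term is at most $Cr^{-1}N^{-1/2}\le C$. By Lemma~\ref{lem:layer}, the third is at most $CNr^{-1-n/2}\|1\|_w\|v\|_w\le Cr^{-1}N^{-1/2}\le C$.

\emph{The error from freezing.} On $Z$ we have
\[
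|M_{kl}a-M^*_{kl}a_*|\le C\omega(r+|v|)+C|M-M^*| ,
\]
and $\|M-M^*\|_w\le C\eta\,r^{n/2}N^{-1/2}$. The Cauchy--Schwarz inequality, the bound $w\le1$, and Lemma~\ref{lem:layer} yield
\[
|I_1|\le CNr^{-n/2}\big(\|\omega(r+|v|)\|_w+\|M-M^*\|_w\big)\|\nabla u\|_2\le CN^{1/2}(r^\beta+\eta).
\]

\emph{The lower order terms.} With $p'=p/(p-1)$ we have
\[
\|\nabla\Phi\|_{p'}\le CNr^{-n/2}(r^n/N)^{1-1/p}=CN^{1/2}(r^n/N)^{1/2-1/p}\le CN^{1/2}r^{1-2/p},
\]
and $\|\Phi\|_\infty\le Cr^{-n/2}=CN^{1/2}r^2$. Hence $|I_2|\le CN^{1/2}r^\alpha$.

\emph{The storage term.} If $\tau=0$, then $|I_3|\le Cr^{-1-n/2}\|d\|_1\le CN^{1/2}r$. If $\tau=1$, Assumption~\ref{ass:d} gives
\[
|d(x,t,u)-d(x,t,\lambda_*)-\rho_*v|\le C|v|\,\omega(r+|v|)\qquad\text{on }Z .
\]
We integrate the term containing $d(x,t,\lambda_*)$ by parts in time and obtain
\[
|I_3|\le C\|\Phi\|_1+CN^2r^{-n/2}\|v\|_w\|\omega(r+|v|)\|_w\le C+CN^{1/2}r^\beta .
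\]
Adding the four estimates proves the lemma.
\end{proof}

Finally, we record the energy of a probe.

\begin{lemma}\label{lem:energy}
The test function $F=\varphi\,\zeta(Ny_n)$ satisfies $\|F\|_Y\le CN^{1/2}$.
\end{lemma}
\begin{proof}
We have $\|\psi\|_2=1$, and the first derivatives of $\psi$ have $L^2$ norm at most $C/r\le CN$. Therefore $\|F\|_2\le CN^{-1/2}$, $\|\nabla F\|_2\le CN^{1/2}$, and $\|\dt F\|_2\le CN^{3/2}$. Now apply \eqref{eq:Y}.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof}

We list the points to be probed, place all probes in one datum, and then read them off from the flux.

\subsection{Choice of the points}
For each level $L\ge1$, choose a finite set $\NN_L\subset\Sigma\times\operatorname{int}K$ with at most $C2^{L(n+m)}$ elements such that every point of $\PP$ lies within distance $2^{-L}$ of $\NN_L$. Lebesgue points of $\nabla\gamma$ are dense, so we may assume that the component $y'$ of each element is such a point.

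Enumerate the elements of $\NN_L\times\{0,1\}\times\{1,\dots,m\}$, first for $L=1$, then for $L=2$, and so on. This gives a sequence $(X_k,\tau_k,q_k)$, $k\ge1$, with $X_k=(z_k,\lambda_k)$. An index $k$ of level $L$ satisfies
\begin{align}\label{eq:level}
L\le k\le C2^{L(n+m)} .
\end{align}
We give the $k$-th probe the weight $\theta_k=k^{-2}$. Its radius $r_k$ is chosen below, and all objects associated with it carry the index $k$.

\subsection{Construction of the Dirichlet datum}
Set $U_0=\lambda_0$, and suppose that a Lipschitz function $U_{k-1}:\overline\Omega\times\RR\to K$ has been defined. Write $2Q_k=B_{2r_k}(z_k)$. Let $0\le\chi_k\le1$ be a cutoff with Lipschitz constant at most $C/r_k$ that equals $1$ on $Q_k\times[0,r_k]$ and vanishes outside $2Q_k\times[0,2r_k]$. With $e_q$ denoting the $q$-th unit vector of $\RR^m$, define
\begin{align}\label{eq:Uk}
U_k=(1-\chi_k)U_{k-1}+\chi_k\lambda_k+P_k,\qquad P_k=\theta_kN_k^{-1/2}\,\psi_k\cos\vartheta_k\;\zeta(N_ky_n)\,e_{q_k}.
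\end{align}
We take $r_k$ so small that it is an admissible radius and that
\begin{enumerate}
\item[(a)] $r_k+\eta_k\le2^{-k^2}$;
\item[(b)] $r_k^2\|\Psi\|_\infty\le\operatorname{dist}(\lambda_k,\partial K)$;
\item[(c)] $\|\chi_k(\lambda_k-U_{k-1})\|_Y\le\theta_k$;
\item[(d)] $r_k\le r_{k-1}$ and $\operatorname{diam}(K)\,|2Q_k|^{1/2}\le2^{-k}r_{k-1}N_{k-1}^{-1/2}$, if $k\ge2$.
\end{enumerate}
Only (c) needs an explanation. The function in (c) is bounded, its first derivatives are $O(r_k^{-1})$ as $r_k\to0$, and its support has measure $O(r_k^{n+1})$. By \eqref{eq:Y}, the square of its norm is $O(r_k^{n-1})$, which tends to zero because $n\ge2$.

The function $P_k$ is supported where $\chi_k=1$, and $|P_k|\le r_k^2\|\Psi\|_\infty$. By (b) and the convexity of $K$, the Lipschitz function $U_k$ again takes values in $K$. So the induction can be continued. None of the choices involves $a,b,c,d$ or the constants $\beta,p,C_A,C_U$.

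\begin{lemma}\label{lem:datum}
The sequence $U_k-\lambda_0$ converges in $Y^m$. The trace $g$ of $U=\lim U_k$ takes values in $K$, equals $\lambda_0$ outside $\Gamma\times(0,T)$, and satisfies, for every $k$,
\begin{align}\label{eq:close}
\big\|g-\lambda_k-\theta_kN_k^{-1/2}\psi_k\cos\vartheta_k\;e_{q_k}\big\|_{L^2(Q_k)}\le r_kN_k^{-1/2}.
\end{align}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:energy} gives $\|P_k\|_Y\le C\theta_k$. Together with (c), this shows $\|U_k-U_{k-1}\|_Y\le C\theta_k$, which is summable. The traces $g_k$ of $U_k$ therefore converge to $g$ in $L^2$. They take values in $K$ and equal $\lambda_0$ outside $\Gamma\times(0,T)$, so the same is true of $g$.

The difference $g_l-g_{l-1}$ is supported in $2Q_l$ and bounded by $\operatorname{diam}K$. By (d),
\[
\|g-g_k\|_{L^2(\Sigma)}\le\sum_{l>k}2^{-l}r_{l-1}N_{l-1}^{-1/2}\le r_kN_k^{-1/2}.
\]
On $Q_k$ we have $g_k=\lambda_k+P_k|_{y_n=0}$, and \eqref{eq:close} follows.
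\end{proof}

\subsection{Reconstruction from the flux}
Let $j$ be the flux of a solution with this datum. The vectors
\begin{align}\label{eq:Rk}
R_k=\frac{2}{\sigma_k\theta_kN_k^{1/2}}\,\langle j,\varphi_k\rangle\in\mathbb C^m
\end{align}
can be computed from $j$ and the geometry.

\begin{lemma}\label{lem:read}
Let Assumptions~\ref{ass:geo}, \ref{ass:a}, and~\ref{ass:u} hold, and also Assumption~\ref{ass:d} if $\tau_k=1$. Then $|R_k-S_{\tau_k}(X_k)e_{q_k}|\le C2^{-k}$.
\end{lemma}
\begin{proof}
By \eqref{eq:close} we have $\|g-\lambda_k\|_{L^2(Q_k)}\le2N_k^{-1/2}$, so Lemma~\ref{lem:key} applies. One integration by parts gives
\[
\Big|\int\psi_k^2e^{-\ii\vartheta_k}\cos\vartheta_k\,dz-\frac12\Big|=\frac12\Big|\int\psi_k^2e^{-2\ii\vartheta_k}\,dz\Big|\le\frac{C}{r_kN_k}\le Cr_k .
\]
Using \eqref{eq:close} once more, we find
\[
\Big|\int_{Q_k}\varphi_k\,(g-\lambda_k)\,dz-\tfrac12\theta_kN_k^{-1/2}e_{q_k}\Big|\le Cr_kN_k^{-1/2}.
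\]
Lemma~\ref{lem:key} and (a) now imply
\[
|R_k-S_{\tau_k}(X_k)e_{q_k}|\le C\theta_k^{-1}(r_k^\alpha+\eta_k)\le Ck^22^{-\alpha k^2}\le C2^{-k}.\qedhere
\]
\end{proof}

Given $X\in\PP$, let $X^L$ be a nearest point of $\NN_L$. Let $\mathcal R_\tau^L(X)$ be the matrix whose $q$-th column is $R_k$, where $k$ is the index of $(X^L,\tau,q)$ at level $L$. Lemma~\ref{lem:read} and \eqref{eq:level} show that
\begin{align}\label{eq:approx}
|\mathcal R_\tau^L(X)-S_\tau(X^L)|\le C2^{-L}.
\end{align}
By the continuity of the coefficients and by \eqref{eq:rho},
\begin{align}\label{eq:recon}
a(X)=\lim_{L\to\infty}\mathcal R_0^L(X),\qquad\rho(X)=-\ii\lim_{L\to\infty}\mathcal R_1^L(X)\,\mathcal R_0^L(X)^{-1}\,\mathcal R_1^L(X).
\end{align}
The second formula holds under Assumption~\ref{ass:d}, which also makes $\mathcal R_0^L(X)$ invertible for large $L$.

\subsection{Proof of the stability estimates}
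Let $\eps=\|j_1-j_2\|_*$. Since the coefficients are bounded on $\PP$, we may assume $\eps<1$. By Lemma~\ref{lem:energy}, the vectors \eqref{eq:Rk} for the two fluxes differ by at most $Ck^2\eps$. Let $S_{\tau,i}$ be the matrix $S_\tau$ of the $i$-th system. Then \eqref{eq:level} and \eqref{eq:approx} give
\[
|S_{\tau,1}(X^L)-S_{\tau,2}(X^L)|\le C\big(2^{2L(n+m)}\eps+2^{-L}\big).
\]
This holds for $\tau=0$, and under Assumption~\ref{ass:d} also for $\tau=1$. In the latter case the matrices $S_{1,i}(X^L)$ and $S_{0,i}(X^L)^{-1}$ are uniformly bounded, so by \eqref{eq:rho} the same bound holds for $|\rho_1(X^L)-\rho_2(X^L)|$. Passing from $X^L$ to $X$ by H\"older continuity, we see that the left-hand sides of \eqref{eq:staba} and \eqref{eq:stabrho} are at most
\[
C\big(2^{2L(n+m)}\eps+2^{-\beta L}\big)\qquad\text{for every }L\ge1 .
\]
If $\eps=0$, let $L\to\infty$. Otherwise choose $L$ with $2^{-L}\le\eps^{\kappa/\beta}\le2^{1-L}$. Both terms are then at most $C\eps^\kappa$, and the theorem is proved. \qed

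\section{Further results and extensions}\label{sec:further}

\subsection{A differentiable datum and Lipschitz stability}
For scalar equations with more regular lower order terms, a much simpler datum works. The next assumption covers the setting of \cite[Theorem~1]{EPS17}. The sign of $d$ is reversed there, which plays no role here.

\begin{assumption}\label{ass:eps}
We have $m=1$, $\gamma=0$, and $K=[\underline g,\overline g]$. The functions $a=a(t,u)$ and $b=b(x,t,u)$ are bounded and Lipschitz, and $c$ and $d$ belong to $L^2(\Omega_T)$ along the solution.
\end{assumption}

For $0<s<1$ and $f\in L^1(\Sigma)$, let $[f]_s$ be the essential supremum over $t$ of the $C^{0,s}(D)$ seminorm of $f(\cdot,t)$. For functionals that are not given by an integrable function we put $[f]_s=\infty$.

\begin{theorem}\label{thm:2}
Let Assumption~\ref{ass:geo} hold with $m=1$ and $\gamma=0$, and let $0<s<1/2$. There is a time-independent datum $g:\partial\Omega\to K$, of class $C^{1,s}$ on $\Gamma$ and constant outside a compact subset of $\Gamma$, such that
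\[
\max_{[0,T]\times K}|a_1-a_2|\le C\,[j_1-j_2]_s
\]
for any two equations satisfying Assumption~\ref{ass:eps} and any distributional solutions $u_i\in L^2(0,T;H^1(\Omega))$ with trace $g$ on $\Sigma$. The constant depends only on $s$, $D$, and $K$.
\end{theorem}

This datum lies in $H^1(0,T;H^1(\partial\Omega))$. It therefore belongs to the class $G$ of \cite{EPS17} once the norm bound $C_G$ in the definition of that class is large enough; in \cite{EPS17}, too, $C_G$ is fitted to the constructed data. Thus one fixed element of $G$ distinguishes all pairs of coefficients. The estimate needs no a priori bound on the unknowns.

\begin{proof}
Choose an open cube $D_0\Subset D$ with sides parallel to the axes, and an integer $k_0\ge1$ such that $2\pi2^{-k_0}$ is less than its side length. Define the Weierstrass type function
\[
G(y_1)=\delta'+\delta\sum_{l\ge k_0}2^{-l(1+s)}\cos(2^ly_1),
\]
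with $\delta>0$ and $\delta'$ such that $G(\RR)=K$. This function is of class $C^{1,s}$. By periodicity it takes all values in $K$ on $D_0$. Put $g=\underline g+\chi(y')(G(y_1)-\underline g)$, where $\chi\in C_c^\infty(D)$, $0\le\chi\le1$, and $\chi=1$ on $D_0$.

Fix $\psi\in C_c^\infty(D_0\times(0,T))$ and let $N=2^k$ with $k\ge k_0$. We claim that
\begin{align}\label{eq:weier}
\lim_{k\to\infty}N^s\langle j,\psi e^{-\ii Ny_1}\rangle=\frac\delta2\int_\Sigma a(t,G(y_1))\,\psi\,dz .
\end{align}
As in \cite{EPS17}, we use the primitive $A(t,u)=\int_0^ua(t,\lambda)\,d\lambda$. With the test function $\Phi=\psi\,\zeta(y_n/h)\,e^{-\ii Ny_1-Ny_n}$, Green's formula gives
\[
\langle j,\Phi\rangle=N\int_\Sigma A(t,G)\psi e^{-\ii Ny_1}\,dz+\int_{\Omega_T}\big(-A(t,u)\Delta\Phi+b\cdot\nabla\Phi+c\,\Phi-d\,\dt\Phi\big).
\]
The terms with $c$ and $d$ are $O(N^{-1/2})$ by the Cauchy--Schwarz inequality. The exponential in $\Phi$ is harmonic. Hence $\Delta\Phi$ and the components of $\nabla\Phi$ have the form $e^{-\ii Ny_1}E$ with $|E|+|\partial_1E|\le CNe^{-Ny_n}$. Both $A(t,u)$ and $b(x,t,u)$ lie in $L^2(0,T;H^1(\Omega))$. One integration by parts in $y_1$ thus shows that the other two volume terms are $O(N^{-1/2})$ as well.

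After an integration by parts, the boundary term equals
\[
-\ii\int_\Sigma\big(a(t,G)\,G'\psi+A(t,G)\,\partial_1\psi\big)e^{-\ii Ny_1}\,dz,\qquad G'=-\delta\sum_{l\ge k_0}2^{-ls}\sin(2^ly_1).
\]
The functions $a(t,G)\psi$ and $A(t,G)\partial_1\psi$ are Lipschitz in $y_1$. Their integrals against $e^{\ii\xi y_1}$ are therefore $O(N^{-1})$, uniformly for $|\xi|\ge N/2$. We expand the sines into exponentials. All resulting frequencies satisfy $|\xi|\ge N/2$, except for one frequency $\xi=0$ that comes from $l=k$. Since $\sum2^{-ls}<\infty$, the boundary term is
\[
\frac\delta2N^{-s}\int_\Sigma a(t,G)\,\psi\,dz+O(N^{-1}).
\]
As $s<1/2$, this proves \eqref{eq:weier}.

Now suppose that $f=j_1-j_2$ has $[f]_s<\infty$. A shift of $y_1$ by $\pi/N$ changes the sign of $e^{-\ii Ny_1}$. Averaging the shifted and the unshifted integral gives
\[
\Big|\int_\Sigma f\psi e^{-\ii Ny_1}\,dz\Big|\le\frac12\Big(\frac\pi N\Big)^s[f]_s\|\psi\|_1+O(N^{-1}).
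\]
With \eqref{eq:weier} we obtain $|\int_\Sigma(a_1-a_2)(t,G)\,\psi\,dz|\le\pi^s\delta^{-1}[f]_s\|\psi\|_1$ for all $\psi$. Since $G$ takes all values in $K$ on $D_0$, the theorem follows with $C=\pi^s/\delta$.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}
Three features of Theorem~\ref{thm:1} cannot be improved by any choice of the datum. In this subsection $a$ and $\rho$ are bounded.

\begin{proposition}\label{prop:sharp}
Let $g$ be any datum.
\begin{enumerate}
\item[(i)] The flux does not determine $a$ or $\rho$ at interior points of $\Omega$.
\item[(ii)] If $b\in L^p$ in Assumption~\ref{ass:u} is replaced by $b\in L^2$, the flux does not determine $a$ on $\PP$.
\item[(iii)] Let $m=1$, and suppose that the heat equation has a solution in $L^2(0,T;H^1(\Omega))$ with datum $g$. Then \eqref{eq:staba} fails for $\kappa=1$, even for constant $a_i$, $|b_i|\le1$, $c_i=0$, and $d_i=u$.
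\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $f\in C^\infty(\overline\Omega)$ be positive and equal to $1$ near $\partial\Omega$. Inserting $f\varphi$ for $\varphi$ in the weak form shows that the coefficients $fa$, $fb$, $fc+(a\nabla u+b)\nabla f$, $fd$ admit the same solution $u$ with the same flux.

(ii) Let $u$ solve the first system, and let $a_2$ be any bounded coefficient. Put
\begin{align}\label{eq:gauge}
b_2=b_1+(a_1-a_2)(x,t,u)\nabla u\in L^2(\Omega_T),
\end{align}
and keep $c$ and $d$. Then $u$ also solves the second system, with the same flux.

(iii) Let $a_1=1$ and $b_1=0$, and let $u_1$ be the solution of the heat equation. For $0<\eps<1$ put
\[
a_2=1+\eps,\qquad b_2=-\eps\nabla u_1\mathbf 1_{\{|\nabla u_1|\le1/\eps\}},\qquad F=\eps\nabla u_1+b_2 .
\]
Then $|b_2|\le1$, and $\|F\|_2=o(\eps)$ by dominated convergence. Let $f$ solve $\dt f=\div(a_2\nabla f+F)$ with zero initial and boundary values. The function $u_2=u_1+f$ solves the second equation, and
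\[
\langle j_2-j_1,\varphi\rangle=\int_{\Omega_T}\big((a_2\nabla f+F)\cdot\nabla\varphi-f\,\dt\varphi\big).
\]
By the energy estimate, $f$ has norm $o(\eps)$ in $L^2(0,T;H_0^1)\cap H^1(0,T;H^{-1})$. Extend $f$ by reflection at $t=T$ and then by zero. Since $\|\widehat f\|_{L^2}^2\le\|\widehat f\|_{H^1}\|\widehat f\|_{H^{-1}}$, the extension has norm $o(\eps)$ in $Y$. Hence $\|j_1-j_2\|_*=o(\eps)$, whereas $|a_1-a_2|=\eps$.
\end{proof}

Formula \eqref{eq:gauge} also explains why our data are rough. If $u$, $a_1$, $a_2$, and $b_1$ are smooth up to the boundary, then so is $b_2$. An experiment with a smooth solution therefore cannot identify $a$, even among smooth lower order terms. Likewise, the conclusion of Theorem~\ref{thm:1} is impossible for a datum that produces a solution with $\nabla u\in L^p(\Omega_T)$ for some $p>2$.

\subsection{Elliptic problems}
Consider the stationary system
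\[
-\div(a(x,u)\nabla u+b)+c=0\quad\text{in }\Omega,\qquad u=g\quad\text{on }\Gamma .
\]
We read Assumptions~\ref{ass:a} and~\ref{ass:u} without $t$ and $d$, and we define $\|j\|_*$ with $H^1(\Omega)$ in place of $Y$.

\begin{theorem}\label{thm:3}
Let Assumption~\ref{ass:geo} hold. There is a datum $g\in H^{1/2}(\partial\Omega)^m$ with values in $K$ such that, for any two stationary systems and solutions satisfying these assumptions,
\[
\max_{\overline\Gamma\times K}|a_1-a_2|\le C\|j_1-j_2\|_*^{\beta/(\beta+2(n+m-1))}.
\]
\end{theorem}
\begin{proof}
Take $\Sigma=D$ and use only probes of type $\tau=0$. In the definitions of $\Psi$, $\psi$, $N$, $\eta$, in the size of $\NN_L$, and in the exponents in Lemmas~\ref{lem:layer} and~\ref{lem:key}, the number $n$ stands for the dimension of $\Sigma$. Replace it there by $n-1$. The proofs in Section~\ref{sec:aux} then apply unchanged, with $I_3=0$.

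In Section~\ref{sec:proof}, only condition (c) requires a new cutoff. Let $\chi_k$ equal $1$ within distance $2r_k$ of $(z_k,0)$, vanish beyond distance $r_k^{1/2}$, and be affine in the logarithm of the distance in between. For every $n\ge2$, its $H^1$ norm tends to zero with $r_k$. Since $U_{k-1}$ is Lipschitz, (c) holds for small $r_k$. Replace $2Q_k$ by the ball of radius $r_k^{1/2}$, and take $r_k$ so small that $\chi_k$ is supported in the coordinate cylinder. The remaining steps are the same.
\end{proof}

\subsection{Known anisotropy}
The equations in \cite{Kian23,ChoyKian} contain a known matrix $\Lambda(x)$. Theorems~\ref{thm:1} and~\ref{thm:3} remain true, with the same data, if $a\nabla u$ is replaced by $a\nabla u\,\Lambda(x)$, where $\Lambda\in C^{0,\beta}(\overline\Omega;\RR^{n\times n})$ is known, symmetric, and positive definite. Indeed, \eqref{eq:flat} then holds with $M=J\Lambda J^\top$. Let $M^*$ be the value of $M$ at $(y_*',0)$. Lemma~\ref{lem:profile} uses only that $M^*$ is symmetric, bounded, and uniformly positive definite. On $Z$ we have $|M-M^*|\le C(|\nabla\gamma-\nabla\gamma(y_*')|+r^\beta)$, so the bound for $I_1$ is unchanged.

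\section{Applications}\label{sec:appl}

Since the datum of Theorem~\ref{thm:1} is rough, we first verify that it does produce solutions of finite energy.

\begin{lemma}\label{lem:exist}
Let $d=d(u)$ be a bi-Lipschitz $C^1$ diffeomorphism of $\RR^m$. Let $a$, $b=b(x,t,u)$, and $c=c(x,t,u)$ be bounded and continuous. Suppose that $B=a\rho^{-1}$ satisfies $B\xi\cdot\xi\ge c_0|\xi|^2$ for all $\xi\in\RR^m$, with $c_0>0$. Let $g$ be the datum of Theorem~\ref{thm:1}, and let $u_0\in L^2(\Omega)^m$. Then there is a solution $u$ satisfying Assumption~\ref{ass:u}, with $u=g$ on $\partial\Omega\times(0,T)$ and $d(u)|_{t=0}=d(u_0)$ in $H^{-1}(\Omega)$. The constant $C_U$ depends only on $g$, $p$, $\|u_0\|_2$, $|d(\lambda_0)|$, and the stated bounds. Moreover, $\|j\|_*<\infty$.
\end{lemma}
\begin{proof}
Let $U$ be as in Lemma~\ref{lem:datum}, and put $V=d(U)-d(\lambda_0)$. The $H^{1/2}$ seminorm can be expressed by difference quotients and $d$ is Lipschitz, so $V\in Y^m$. For each frequency $\xi\in\RR$, solve
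\[
(1+\ii\xi-\Delta)\widehat H(\xi)=0,\qquad\widehat H(\xi)-\widehat V(\xi)\in H_0^1(\Omega).
\]
Testing with $\widehat H-\widehat V$ and integrating over $\xi$ gives $\|H\|_Y\le C\|V\|_Y$. In addition, $\dt H=\Delta H-H\in L^2(\RR;H^{-1})$. For $t<0$ the trace of $H$ vanishes. So $\|H(t)\|_{L^2(\Omega)}$ is nonincreasing and square integrable on $(-\infty,0)$, and hence zero there.

Given $\tilde f\in L^2(\Omega_T)^m$, evaluate $B$, $b$, $c$ at $d^{-1}(d(\lambda_0)+H+\tilde f)$. Let $f$ be the solution of the linear problem
\[
\dt f-\div(B\nabla f)=\div(B\nabla H+b)-c-\dt H,\qquad f(0)=d(u_0)-d(\lambda_0),
\]
with zero boundary values. The energy estimate bounds $f$ in $L^2(0,T;H_0^1)\cap H^1(0,T;H^{-1})$ independently of $\tilde f$. By the Aubin--Lions lemma, the map $\tilde f\mapsto f$ has relatively compact range in $L^2(\Omega_T)^m$. It is continuous by dominated convergence and uniqueness for the linear problem. Schauder's theorem yields a fixed point $f$, and $u=d^{-1}(d(\lambda_0)+H+f)$ is the desired solution.

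Finally, $H+f$ extends from $(0,T)$ to an element of $Y^m$, while $a\nabla u+b$ and $c$ lie in $L^2(\Omega_T)$. Thus \eqref{eq:conormal} is bounded by $C\|\varphi\|_Y$.
\end{proof}

\subsection{Nonlinear heat transfer}
The temperature $u$ in a body with conductivity $a(u)$ and heat capacity $\rho(u)=d'(u)$ satisfies
\[
\dt d(u)-\div(a(u)\nabla u)+c(x,t,u)=0 .
\]
The term $c$ accounts for sources or perfusion and is rarely known accurately. Lemma~\ref{lem:exist} and Theorem~\ref{thm:1} give the following result.

\begin{corollary}
Let $a$ and $\rho$ be H\"older continuous and bounded between positive constants, and let $c$ be bounded and continuous. For the datum of Theorem~\ref{thm:1} and any initial temperature in $L^2(\Omega)$, a weak solution exists. Its heat flux on $\Gamma\times(0,T)$ determines both $a$ and $\rho$ on $K$, with the estimates \eqref{eq:staba} and \eqref{eq:stabrho}. Neither $c$ nor the initial temperature needs to be known.
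\end{corollary}

\subsection{Cross-diffusion}
Next consider $m$ interacting species governed by
\[
\dt u-\div\big(a(t,u)\nabla u+b(x,t,u)\big)+c(x,t,u)=0,
\]
with a full and possibly nonsymmetric matrix $a$. Regularity and uniqueness of weak solutions are in general not available for such systems, and Theorem~\ref{thm:1} requires neither.

\begin{corollary}
Let $a$ be bounded, H\"older continuous, and uniformly positive definite, and let $b$ and $c$ be bounded and continuous. For the datum of Theorem~\ref{thm:1} and any initial state in $L^2(\Omega)^m$, weak solutions exist. The flux of any one of them determines all $m^2$ entries of $a$ on $[0,T]\times K$, with the estimate \eqref{eq:staba}.
\end{corollary}

Theorem~\ref{thm:1} also covers a drift $b=f(u)\otimes\nabla V$ generated by an unobserved potential, as in the chemotaxis and Poisson--Nernst--Planck models of \cite{EPS17}, provided that this product lies in $L^p$ for some $p>2$. Existence of such a solution for our datum has to be checked for the model at hand.

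\section{Discussion}

One experiment determines the boundary values of the diffusion and storage matrices of a quasi-linear system for all states in a prescribed range. By Proposition~\ref{prop:sharp}, interior values are inaccessible when the lower order terms are unknown, the condition $p>2$ is sharp, and the H\"older estimate for $a$ cannot be replaced by a Lipschitz estimate in the energy norm.

We do not claim that the exponent $\kappa$ is optimal. The frequencies in the datum of Theorem~\ref{thm:1} grow very quickly, so \eqref{eq:recon} is not a practical algorithm as it stands; the dyadic datum of Theorem~\ref{thm:2} looks better suited for computation. Unknown anisotropies and principal parts that depend on $\nabla u$ are not treated here.

\end{document}
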